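\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Nil}{\mathcal N}
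\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pr}{pr}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Two-dimensional Calabi--Yau Feynman integrals]{The classification of
two-dimensional Calabi--Yau Feynman integrals at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which two-dimensional Feynman graphs with general masses have
Calabi--Yau periods, for any number of loops and any Euclidean external
momenta. When the maximal cut is nonempty, its Picard--Fuchs system is
irreducible, and its Kodaira dimension is
\[
 \kappa=2h-|E_G|-\sum_C(|C|-3).
\]
Here $h$ is the number of loops, $E_G$ is the set of edges, and $C$ runs over
the circuits in the tree decomposition of the matroid of the integral, which
we assume connected. The Iitaka fibres are products of sunset varieties. We
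prove that a nonzero period of the cut is a Calabi--Yau period, after any
algebraic change of variables and in any geometric model, only if $\kappa=0$.
In that case the cut is birationally a union of products of sunset varieties.
For a $3$-connected matroid the cut is of general type. The same systems occur
in two- and three-point functions in every even dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

The sunset integrals are governed by a family of Calabi--Yau varieties, whose
periods are their maximal cuts~\cite{HV,BFKNS}. This is what brings mirror
symmetry to bear on them. Bloch, Kerr and Vanhove~\cite{BKV} expressed the
two-loop sunset through local Gromov--Witten invariants, and Maennel and
Vanhove~\cite{MV} did so at every loop order for equal masses. Calabi--Yau
periods also occur in other families of graphs~\cite{BMHW,DKNT}, whereas some
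graphs lead to curves of higher genus~\cite{HZ,MMPPW}. One would like to read
off from a graph whether its periods are Calabi--Yau, and what geometry takes
over when they are not. We solve this problem for all graphs in two
dimensions with general masses.

Let $G$ be a connected graph with edge set $E_G$, vertex set $V$, boundary map
$\partial\colon\C^{E_G}\to\C^V$ and $h$ loops. Identify the Euclidean plane
with $\C$, and fix external momenta $p\in\C^V\setminus\{0\}$ of sum zero. With
$z_e=-m_e^2$, the Feynman integral is
\begin{equation}\label{eq:feynman}
 I_G(z)=\int_{\partial k=p}\frac{d^{2h}k}{\prod_{e\in E_G}(|k_e|^2-z_e)} .
\end{equation}
Its maximal cut is the variety, with its Gelfand--Leray form,
\begin{equation}\label{eq:cut}
 X_z=\{(a,b):\partial a=p,\ \partial b=\bar p,\ a_eb_e=z_e\},\qquad
 \omega=\frac{d^ha\wedge d^hb}{\bigwedge_e dz_e}.
\end{equation}
Put $E=E_G\sqcup\{0\}$. The \emph{matroid $M$ of the integral} records the
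linear dependences among the coordinate functions on
\begin{equation}\label{eq:L}
 L=\{(k,k_0)\in\C^E:\partial k=k_0\,p\}.
\end{equation}
If $M$ is disconnected, vacuum factors split off from~\eqref{eq:feynman}. If
$|S|\geq2\rk S$ for some nonempty $S\subset E$, the general cut is empty
(Theorem~\ref{thm:bernstein}). We exclude these two cases. The general $X_z$
is then smooth of dimension
\[
 d=2h-|E_G|.
\]
Let $\mathcal V$ be the differential module over $\C(z)$ generated by the
cohomology class of $\omega$. It is the Picard--Fuchs system of the cut.

\begin{theoremA}[Theorem~\ref{thm:irreducible},
Corollary~\ref{cor:unipotent}, Proposition~\ref{prop:physical}]
The module $\mathcal V$ is irreducible, and one of its local monodromy
logarithms satisfies $\Nil^d\neq0$. It is a quotient of the module generated
by $I_G$. For every even $D\geq 2$ it is a composition factor of the module
generated by any convergent $D$-dimensional scalar integral of $G$ with
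momenta $p$ and positive integer propagator powers.
\end{theoremA}

The last assertion applies to all two- and three-point functions, since their
momenta lie in a plane.

A connected matroid is canonically a tree of circuits, cocircuits and
$3$-connected matroids (Theorem~\ref{thm:tree}). The sunset with $n$ edges has
a circuit of size $n+1$ as its matroid. We call the components of its general
cut \emph{sunset varieties}. Define
\begin{equation}\label{eq:kappa}
 \kappa(M)=d-\sum_{C}(|C|-3),
\end{equation}
where the sum is over the circuit nodes of the tree.

\begin{theoremB}[Theorem~\ref{thm:kodaira}]
Every component of a smooth compactification of the general $X_z$ has Kodaira
dimension $\kappa(M)$. The general fibre of its Iitaka fibration is birational
to a product of sunset varieties, one for each circuit node. In particular the
cut is of general type if $M$ is $3$-connected.
\end{theoremB}

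This does not yet decide the nature of the periods. The cohomology of a
variety of general type can split into pieces of Calabi--Yau type, and another
representation of the same integral can produce a simpler variety, as in the
genus drop of~\cite{MMPPW,YGZ}. Our main theorem shows that no new Calabi--Yau
case arises in this way. By a \emph{Calabi--Yau period} we mean a period of a
rational section of the top Hodge bundle of a polarizable variation of Hodge
structure in which that bundle has rank one. The variation may have any weight
and may be defined on any variety \'etale over the space of masses. Algebraic
multiples of periods of the holomorphic volume form of any family of
Calabi--Yau manifolds are included.

\begin{theoremC}[Theorem~\ref{thm:main}]
The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some nonzero period of $\omega$ is a Calabi--Yau period.
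\item $\kappa(M)=0$.
\item Every component of the general $X_z$ is birational to a product of
sunset varieties.
\end{enumerate}
\end{theoremC}

The criterion is simplest when general momenta enter at every vertex of a
$2$-connected graph. Let $G^\flat$ be obtained by lowering every edge
multiplicity greater than two to two. Corollary~\ref{cor:generic} shows that
the cut is nonempty if and only if $G$ has two edge-disjoint spanning trees,
and that then
\[
 \kappa=|E_{G^\flat}|-2(|V|-1).
\]
So the periods are Calabi--Yau exactly when $G^\flat$ is an edge-disjoint
union of two spanning trees. The triangle with all three edges doubled, a
four-loop three-point graph, already gives a surface of general type.

\medskip
The argument has four ingredients.
\begin{enumerate}
\item \emph{Integrability.} Estimates on the complement of a hyperplane
arrangement show that $\omega$, and its products with certain scalar products
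of momenta, are holomorphic on a compactification (Lemma~\ref{lem:numerators}).
These forms give the Iitaka fibration.

\item \emph{Hodge theory.} A flat orthogonal projection of $\omega$ equals
$\varphi\omega$ for a square-integrable holomorphic function $\varphi$ on a
dense open subset of a product of projective spaces. Such a function is
constant, which gives irreducibility. A relative form of this argument gives
Proposition~\ref{prop:separation}.

\item \emph{Differential equations.} In a Calabi--Yau summand all holomorphic
forms are proportional. Integration by parts then imposes algebraic and
differential conditions on the factors of proportionality.

\item \emph{Combinatorics.} An induction on the tree decomposition shows that
these conditions cannot be met when $\kappa>0$.
\end{enumerate}

The closest earlier results are the following.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item Two-loop geometries were studied by Doran, Harder, Pichon-Pharabod and
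Vanhove~\cite{DHPV}, and classified in four dimensions by Bargie\l a et
al.~\cite{Spectrum}. The latter authors note that no variety of general type
of dimension greater than one had been identified in a Feynman integral.
\item Duhr, Klemm, Nega and Tancredi~\cite{DKNT} found that the cut of the ice
cone graph consists of two copies of a sunset cut. This is an instance of
(iii). For the equal-mass sunset operator, irreducibility and maximal
unipotency are proved in~\cite{MV} by a different method.
\item For planar graphs, \eqref{eq:cut} is the complexified configuration
space of a planar linkage. Its description by products of linear forms is used
in rigidity theory~\cite{Capco,Bernstein}, from which we take the criterion
for nonemptiness. The genus of one-dimensional configuration spaces is studied
in~\cite{STW}.
\item That maximal cuts solve the homogeneous equations is well
known~\cite{PT}, as are integration by parts~\cite{CT} and the dimension
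shift~\cite{Tarasov}. Our use of the $L^2$ norm to control flat summands is in
the spirit of Koll\'ar's work on dualizing sheaves~\cite{Kollar}.
\end{itemize}

The theorems have three limitations. The masses are independent variables, and
the system can split further at special values such as equal masses. The
external momenta lie in a plane, so four-dimensional families with many legs,
such as those of~\cite{BMHW}, are not classified. Finally, Theorem~C concerns
the top Hodge bundle. It does not prevent $\mathcal V$ from occurring in some
other part of the cohomology of a Calabi--Yau manifold.

\medskip
Sections~\ref{sec:notation} and~\ref{sec:scope} set up notation, and
Section~\ref{sec:integrability} contains the estimates. Theorem~A is proved in
Section~\ref{sec:PF} and Theorem~B in Section~\ref{sec:kodaira}.
Section~\ref{sec:relations} prepares the proof of Theorem~C, which is given in
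Section~\ref{sec:classification}. Section~\ref{sec:examples} treats explicit
graphs. Appendix~\ref{app:concentration} proves a concentration lemma used in
Section~\ref{sec:relations}.

\section{Index of notation}\label{sec:notation}

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Defined\\\midrule
$L_\pm$, $M$, $r$, $N$ & Subspaces of $\C^E$, their matroid, its rank, $|E|$
 & \S\ref{sec:scope}\\
$\lambda(S)$, $d(S)$ & Connectivity function and dimension count
 & \eqref{eq:lambda}\\
$Y$, $\Omega$, $X_z$, $\omega$ & Total space, its volume form, cut, form on
 the cut & \S\ref{sec:scope}\\
$\HH$, $\VV$ & Cohomology of the cut and the part generated by $\omega$
 & \S\ref{sec:scope}\\
$\alpha$, $\mm_\alpha$ & Weight and its measure & \S\ref{sec:integrability}\\
$\mathcal A$ & Bilinear forms $s$ with $s\omega$ holomorphic
 & \S\ref{sec:integrability}\\
$q$, $M_A$, $M_B$ & Virtual element and the two parts of a $2$-separation
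 & \S\ref{sec:kodaira}\\
$\WW_i$, $\omega_i$, $\rho(J)$ & Summands of $\VV$, components of $\omega$,
 their ranks along $J$ & Lemma~\ref{lem:blocks}\\
\bottomrule
\end{tabular}
\end{center}

\section{Scope and conventions}\label{sec:scope}

The induction leaves the class of graphs, so we work with linear spaces. A
\emph{pair} on a finite set $E$ consists of two subspaces
$L_+,L_-\subset\C^E$ whose projections to $\C^S$ have the same dimension
$\rk S$ for every $S\subset E$. We denote a pair by its matroid $M$, and put
$r=\rk E$ and $N=|E|$. The coordinates on $L_+$ and $L_-$ are $a_e$ and $b_e$.
Those with $e\in S$ span subspaces $\spn_\pm(S)\subset L_\pm^*$. Projection to
$\C^S$ gives a pair $M|S$, and the vectors vanishing on $S$ give a pair $M/S$.
A Feynman graph gives the pair $(L,\bar L)$ of~\eqref{eq:L}. A vacuum graph
gives the pair in which both subspaces are the cycle space. Set
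\begin{equation}\label{eq:lambda}
 \lambda(S)=\rk S+\rk(E\setminus S)-r,\qquad d(S)=2\rk S-1-|S|,\qquad d=d(E).
\end{equation}
We say that $M$ is \emph{connected} if $\lambda(S)\geq1$ for
$\varnothing\neq S\neq E$, and \emph{sparse} if $d(S)\geq0$ for
$S\neq\varnothing$. A \emph{$2$-separation} is a partition $(A,B)$ of $E$ with
$|A|,|B|\geq2$ and $\lambda(A)=1$. A connected $M$ is a \emph{circuit} if
$r=N-1$ and a \emph{cocircuit} if $r=1$. It is \emph{$3$-connected} if
$N\geq4$ and it has no $2$-separation.

\begin{theorem}[Bernstein, {\cite[Theorem 3.1]{Bernstein}}]
\label{thm:bernstein}
The functions $z_e=a_eb_e$, $e\in E$, on $L_+\times L_-$ are algebraically
independent if and only if $M$ is sparse.
\end{theorem}

From now on $M$ is connected and sparse, and $N\geq3$.

\step{The family.}
Let $T=(\C^*)^E$. Let $Y=Y(M)$ be the quotient of
$(L_+\cap T)\times(L_-\cap T)$ by the action $(a,b)\mapsto(ta,t^{-1}b)$.
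Contracting $da\wedge db$ with the generator of this action gives a volume
form $\Omega$ on $Y$. Let $X_z=X_z(M)$ be the fibre of $z\colon Y\to T$, and
put $\omega=\Omega/\bigwedge_edz_e$. For a graph and $z_0=1$ this
recovers~\eqref{eq:cut}. Rescaling $b$ identifies $X_z$ with $X_{cz}$ and
multiplies $\omega$ by $c^{r-N}$. We ignore nonzero constant factors in volume
forms and measures.

Choose a dense open $U\subset T$, stable under scalars, over which $Y$ is
smooth and is the complement of a relative normal crossing divisor in a smooth
projective family $\bar X_z$ pulled back from $U/\C^*$. The fibres may be
disconnected. In the primitive cohomology $H^d_{\rm prim}(\bar X_z,\C)$, let
$\HH$ be the orthogonal complement of the kernel of restriction to $X_z$. This
is a polarized variation of Hodge structure containing all holomorphic
$d$-forms. Its flat Hermitian form $(\,,)$ restricts on them to
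$\|\eta\|^2=\int_{X_z}|\eta|^2$. Since $\HH$ embeds in $H^d(X_z)$, identities
in $\HH$ can be checked on cycles in $X_z$. We write $\nabla_e$ for the
Gauss--Manin derivative in $z_e$.

We shall use that a locally square-integrable holomorphic function, or form of
top degree, extends across a proper analytic subset.

\step{Flat summands.}
The Hodge-theoretic input is the following.

\begin{theorem}[Deligne, {\cite[1.12--1.13]{Deligne}}]\label{thm:deligne}
A polarizable complex variation of Hodge structure on a smooth connected
quasi-projective variety is a direct sum $\bigoplus_j\mathbb S_j\otimes H_j$.
The $H_j$ are constant complex Hodge structures. The $\mathbb S_j$ are
pairwise nonisomorphic irreducible local systems, and each carries a
polarizable variation that is unique up to a shift of indices.
\end{theorem}

Thus each $\mathbb S_j$ has a well-defined \emph{top Hodge number}, the rank
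of the smallest nonzero step of its Hodge filtration.

Let $\eta$ be a holomorphic section of $\HH^{d,0}$ over a smooth connected
variety $Z$ mapping to $U$. The local system \emph{generated by $\eta$ along
$Z$} is the smallest one containing $\eta$. Its fibre at any point is spanned
by the derivatives of $\eta$ of all orders along $Z$. It is a subvariation.
Indeed $\eta$ lies in $\bigoplus\mathbb S_j\otimes H_j'$, where $H_j'$ is the
top Hodge piece of $H_j$, and every local subsystem of this sum is a
subvariation. The orthogonal projection onto a subvariation is flat, preserves
Hodge types, and does not increase the norm on $\HH^{d,0}$.

We denote by $\VV$ the local system generated by $\omega$ along $U$.

\section{Integrability and holomorphic forms}\label{sec:integrability}

A \emph{weight} is a vector $\alpha\in\R^E$ with $\alpha(E)=r$ and
$\alpha(S)<\rk S$ for $\varnothing\neq S\neq E$, where
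$\alpha(S)=\sum_{e\in S}\alpha_e$. Then $0<\alpha_e<1$. Since $M$ is
connected, the average of the indicator vectors of all bases is a weight. The
weights form a convex set whose closure contains each of these indicator
vectors. In particular any one coordinate $\alpha_e$ can be prescribed in
$(0,1)$.

Let $\mm_\alpha^+$ be the measure on $\PP(L_+)$ with density
$\prod_e(|a_e|/\|a\|)^{-2\alpha_e}$ relative to the Fubini--Study volume.
Define $\mm_\alpha^-$ in the same way, and put
$\mm_\alpha=\mm_\alpha^+\times\mm_\alpha^-$. This measure dominates the
Fubini--Study volume. For a function $g$ on $\PP(L_+)\times\PP(L_-)$ and any
$e_0\in E$, Fubini's theorem in the chart $a_{e_0}=b_{e_0}=1$ gives
\begin{equation}\label{eq:fubini}
 \int|g|^2d\mm_\alpha
 =\int_{z_{e_0}=1}\|g\omega\|^2\prod_{e\neq e_0}|z_e|^{-2\alpha_e}|dz_e|^2 .
\end{equation}

The next lemma is the usual integrability criterion for a hyperplane
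arrangement; compare~\cite{Mustata}. We need the estimates in its proof.

\begin{lemma}\label{lem:finite}
For every weight $\alpha$, the measures $\mm_\alpha^\pm$ are finite.
\end{lemma}
\begin{proof}
Fix an ordering $e_1,\ldots,e_N$ of $E$ and integers
$n_1,\ldots,n_{N-1}\geq0$, and put $S_j=\{e_1,\ldots,e_j\}$. Define a
\emph{cell} in $\PP(L_+)$ by
\[
 n_j\leq\log|a_{e_{j+1}}/a_{e_j}|<n_j+1\qquad(1\leq j<N).
\]
The cells cover the complement of the coordinate hyperplanes. On a cell, with
$\|a\|=1$, we have $|a_e|\asymp\exp(-\sum_{j:e\in S_j}n_j)$.

For any basis $\mathcal B$ of $M$, the Fubini--Study volume of the set where
$|a_e|\leq\epsilon_e\|a\|$ for all $e$ is
$O(\prod_{e\in\mathcal B}\epsilon_e^2)$. Choose $\mathcal B$ with
$|\mathcal B\cap S_j|=\rk S_j$ for all $j$. The cell then has volume
$O(\exp(-2\sum_jn_j\rk S_j))$, and
\begin{equation}\label{eq:cell}
 \mm_\alpha^+(\text{cell})\leq
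 C\exp\Bigl(-2\sum_jn_j\bigl(\rk S_j-\alpha(S_j)\bigr)\Bigr),
\end{equation}
with $C$ independent of $\alpha$ and the $n_j$. This is summable.
\end{proof}

Let $\mathcal A\subset L_+^*\otimes L_-^*$ be the space of bilinear forms $s$
for which $s\omega$ is holomorphic on $\bar X_z$ for general $z$. We shrink
$U$ so that this holds for all $z\in U$.

\begin{lemma}[Holomorphic numerators]\label{lem:numerators}
Let $\ell_\pm\in L_\pm^*$. Suppose that for every $S$ with $\lambda(S)=1$ we
have $\ell_+\in\spn_+(S)$ or $\ell_-\in\spn_-(E\setminus S)$. Then
$\ell_+\ell_-\in\mathcal A$. In particular $z_e\in\mathcal A$ for all $e$, so
$\omega$ is holomorphic on $\bar X_z$.
\end{lemma}
\begin{proof}
Let $K\subset T/\C^*$ be compact. Consider the points with $\|a\|=\|b\|=1$,
with $a$ in a given cell, and with $[z]\in K$. They satisfy
\[
 |b_e|\asymp\exp\Bigl(-\sum_{j:e\notin S_j}n_j\Bigr),\qquad
 |z_e|\asymp\exp\Bigl(-\sum_jn_j\Bigr).
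\]
So $b$ lies in a set of volume $O(\exp(-2\sum n_j\rk(E\setminus S_j)))$, and
the density of $\mm_\alpha$ is $O(\exp(2r\sum n_j))$. These points therefore
have $\mm_\alpha$-measure $O(\exp(-2\sum n_j\lambda(S_j)))$. Moreover
\[
 |\ell_+(a)|\leq C\exp\Bigl(-\sum_{j:\,\ell_+\in\spn_+(S_j)}n_j\Bigr),\qquad
 |\ell_-(b)|\leq C\exp\Bigl(-\sum_{j:\,\ell_-\in\spn_-(E\setminus S_j)}n_j\Bigr).
\]
Hence $g=\ell_+\ell_-/z_{e_0}$ is $O(\exp\sum'n_j)$, where the sum is over
those $j$ for which neither membership holds. For such $j$ we have
$\lambda(S_j)\geq2$. The cell thus contributes $O(\exp(-2\sum n_j))$ to the
integral of $|g|^2$ over $[z]\in K$, and that integral is finite.
By~\eqref{eq:fubini}, $g\omega$ is square-integrable on almost every fibre,
and so extends to its compactification. The order of $g\omega$ along a
boundary component is constant for general $z$, which proves the lemma.
\end{proof}

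\section{The Picard--Fuchs system of the maximal cut}\label{sec:PF}

\subsection{Irreducibility}

\begin{theorem}\label{thm:irreducible}
The local system $\VV$ is irreducible.
\end{theorem}
\begin{proof}
Write $\HH$ as an orthogonal sum of irreducible subvariations, and let $\pr$
be one of the projections. Then $\pr\omega$ is a holomorphic family of
holomorphic $d$-forms. Since $\omega$ has no zeros on $X_z$, we have
$\pr\omega=\varphi\omega$ with $\varphi$ holomorphic on the preimage of $U$ in
$Y$. The function $\varphi$ is invariant under rescaling $b$, so it is defined
on a dense Zariski open subset of $\PP(L_+)\times\PP(L_-)$. The inequality
$\|\pr\omega\|\leq\|\omega\|$, together with~\eqref{eq:fubini} and
Lemma~\ref{lem:finite}, gives $\int|\varphi|^2d\mm_\alpha<\infty$. Hence
$\varphi$ extends to the compact manifold $\PP(L_+)\times\PP(L_-)$ and is
constant. As $\pr^2=\pr$, the constant is $0$ or $1$. So $\omega$ lies in a
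single irreducible summand.
\end{proof}

\subsection{Logarithmic degenerations}
Call a nonempty proper subset $I\subset E$ \emph{saturated} if $d(S)>d(I)$ for
every $S\supsetneq I$. The dimension count of $S\setminus I$ in $M/I$ is
$d(S)-d(I)-1$, so this says that $M/I$ is sparse.

\begin{lemma}\label{lem:logs}
Let $I_1\subsetneq\cdots\subsetneq I_k$ be saturated sets, $k\geq1$, and put
$w_e=\#\{j:e\in I_j\}$. For almost every $\zeta\in T$, the logarithm $\Nil$ of
the unipotent part of the monodromy at $t=0$ along $z_e=t^{w_e}\zeta_e$
satisfies $\Nil^k\omega\neq0$.
\end{lemma}
\begin{proof}
Put $\eta=t^{\sum_j(|I_j|-\rk I_j)}\omega$. We bound $\|\eta\|^2$ from both
sides.

\step{1. The lower bound.}
Set $I_0=\varnothing$, $I_{k+1}=E$ and $R_j=I_j\setminus I_{j-1}$. Filter
$L_\pm$ by the subspaces of vectors vanishing on the $I_j$, and split these
filtrations. The $j$th graded piece is the pair $(M/I_{j-1})|R_j$, which is
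sparse. Write
\[
 a=\sum_{j=1}^{k+1}u_j\cdots u_k\,a^{(j)},\qquad
 b=\sum_{j=1}^{k+1}v_j\cdots v_k\,b^{(j)},\qquad u_jv_j=t,
\]
with $a^{(j)},b^{(j)}$ in the $j$th pieces, and with one chosen
$R_j$-coordinate of each $a^{(j)}$ equal to $1$. For fixed $t$ this gives
coordinates on an open subset of $Y$, in which
\[
 \Omega=t^{\sum_{j\leq k}\rk I_j}\bigwedge_{j\leq k}\frac{du_j}{u_j}\wedge
 \bigwedge_{j\leq k+1}da^{(j)}\wedge db^{(j)}.
\]
For $e\in R_j$, the function $t^{-w_e}z_e$ is a polynomial in $u,v$ and the
$a^{(i)},b^{(i)}$, equal to $a_e^{(j)}b_e^{(j)}$ at $u=v=0$.

By Theorem~\ref{thm:bernstein}, for general $\zeta$ the equations
$t^{-w_e}z_e=\zeta_e$ have a solution at $u=v=0$ where their Jacobian in the
variables $a^{(j)},b^{(j)}$ has full rank. By the implicit function theorem,
for small $t$ the fibre contains a product of the annuli
$|t|/\epsilon<|u_j|<\epsilon$ with a fixed polydisc. There $\eta$ is the
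product of $\bigwedge du_j/u_j$, the volume form of the polydisc, and a
function bounded away from zero. Thus
\begin{equation}\label{eq:lower}
 \|\eta\|^2\geq c\,\bigl|\log|t|\bigr|^k .
\end{equation}

\step{2. The upper bound.}
Use~\eqref{eq:fubini} with $g=1$ and $e_0\notin I_k$, and integrate first
along the orbits of $t\mapsto(t^{w_e})$. For almost every $\zeta$,
\begin{equation}\label{eq:upper}
 \int\|\eta\|^2|t|^{2\delta}|dt/t|^2<\infty,\qquad
 \delta=\sum_{j\leq k}(\rk I_j-\alpha(I_j)).
\end{equation}
Some basis meets each $I_j$ in $\rk I_j$ elements, so $\delta\to0$ along a
sequence of weights.

Substitute $t=\tau^n$ to make the monodromy unipotent, and rescale $\Nil$
accordingly. Write $\eta=\exp(\Nil\log\tau/2\pi i)\tilde\eta(\tau)$. By
regularity of the Gauss--Manin connection, $\tilde\eta$ is meromorphic at $0$.
Schmid's estimates~\cite[Theorem 6.6]{Schmid} bound the Hodge metric in a flat
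frame over a sector above and below by powers of $|\log|\tau||$.
So~\eqref{eq:upper} shows that $\tilde\eta$ has no pole. Since $\Nil$ is skew
for the flat Hermitian form,
\[
 \|\eta\|^2=\bigl(\exp(\Nil\log|\tau|^2/2\pi i)\tilde\eta,\tilde\eta\bigr).
\]
If $\Nil^k\eta=0$, this is $O(|\log|t||^{k-1})$, contrary
to~\eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:unipotent}
Some local monodromy logarithm of $\VV$ satisfies $\Nil^d\neq0$. Hence $\VV$
does not occur in the cohomology of degree less than $d$ of any smooth
projective family, even after a finite base change. The periods of $\omega$
are all algebraic if and only if $d=0$.
\end{corollary}
\begin{proof}
Singletons have $d(S)=0$, and adding an element changes $d(S)$ by $\pm1$. For
$j=1,\ldots,d$ choose $I_j$ maximal among the sets $S\supsetneq I_{j-1}$ with
$d(S)\leq j-1$, starting from $I_0=\varnothing$. Inductively $d(I_j)=j-1$, so
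$I_j\neq E$ and $I_j$ is saturated. Apply Lemma~\ref{lem:logs}. The remaining
assertions follow because $\Nil^{k+1}=0$ on the $k$th cohomology of a smooth
projective family~\cite[Theorem 6.1]{Schmid}.
\end{proof}

\subsection{The physical integral}
Here $M$ comes from $(G,p)$ and $z_0=1$. The module $\mathcal V$ has local
system $\VV$, so it is irreducible. Let $\mathcal D$ be the ring of
differential operators with coefficients in $\C(z)$. For an even $D\geq2$ and
integers $j_e\geq1$, let $I_{D,j}$ be the integral~\eqref{eq:feynman} with loop
momenta in $\R^D\supset\R^2$ and propagator powers $j_e$.

\begin{proposition}\label{prop:physical}
There is a surjection $\mathcal DI_G\to\mathcal V$ taking $I_G$ to $\omega$.
If $I_{D,j}$ converges, then $\mathcal V$ is a composition factor of
$\mathcal DI_{D,j}$.
\end{proposition}
\begin{proof}
For $z_e\notin[0,\infty)$ the $e$th propagator is $O(|k_e|^{-2\alpha_e})$, so
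$I_G$ converges by Lemma~\ref{lem:finite}. It is the Cauchy transform of the
image $\varrho$ of Lebesgue measure under $k\mapsto(|k_e|^2)$. The alternating
sum of its distributional boundary values is a nonzero multiple of $\varrho$.
Over the positive real points of $U$, the density of $\varrho$ is the period
of $\omega$ on the compact cycle $X_z\cap\{b=\bar a\}$. It is nonzero
somewhere, since $\{b=\bar a\}$ is Zariski dense.

Thus an operator $P$ with polynomial coefficients that kills $I_G$ also kills
a nonzero period of $\omega$. The section $P\omega$ is then annihilated by a
nonzero flat functional on $\VV$ and by all its continuations. These span
$\VV^*$, so $P\omega=0$. This proves the first assertion.

In terms of the Symanzik polynomials $\mathcal U$ and $\mathcal F$, the latter
without mass terms, $I_{D,j}$ is a constant times
\[
 \int_{x_e>0}\prod_ex_e^{j_e-1}\;\mathcal U^{-D/2}
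 \exp\Bigl(\sum_ez_ex_e-\mathcal F/\mathcal U\Bigr)dx .
\]
Hence $\mathcal U(\partial_z)^{D/2-1}I_{D,j}$ is a nonzero multiple of
$\prod_e\partial_{z_e}^{j_e-1}I_G$. It remains to show that each $\nabla_e$ is
injective on $\mathcal V$.

Suppose $\nabla_e\eta=0$ with $\eta\neq0$. The derivatives of $\eta$ span
$\mathcal V$, so $\mathcal V$ has a basis that is flat along a general
$z_e$-line. By Theorem~\ref{thm:deligne} the variation is constant on that
line. There $\omega$ is a rational function of $z_e$ with values in a fixed
Hermitian space. By~\eqref{eq:fubini}, $\|\omega\|^2|z_e|^{-2\alpha_e}$ is
integrable on almost every such line. Since $0<\alpha_e<1$, the function
$\omega$ has no pole and vanishes at infinity. So $\omega=0$, a contradiction.
\end{proof}

\section{Tree decomposition and Kodaira dimension}\label{sec:kodaira}

Let $(A,B)$ be a $2$-separation. The spaces $\spn_\pm(A)\cap\spn_\pm(B)$ are
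lines. Choose generators $a_q$ and $b_q$, regard them as the coordinates of a
new \emph{virtual element} $q$, and put $z_q=a_qb_q$. For a self-energy
insertion, $z_q$ is the square of the momentum through it. For $S\subset A$
and $S'\subset B$,
\begin{equation}\label{eq:ranks}
 \rk(S\cup S')=\rk S+\rk S'-
 \begin{cases}1&\text{if both $S$ and $S'$ span $q$},\\
 0&\text{otherwise}.\end{cases}
\end{equation}
Taking $S'=B$ shows that whether $S$ spans $q$ does not depend on the sign
$\pm$. So the images of $L_\pm$ in $\C^{A\cup q}$ and $\C^{B\cup q}$ are pairs
$M_A$ and $M_B$. They are connected, and $M$ is their $2$-sum. The space
$L_\pm$ is the fibre product of its two images over the $q$th coordinate.
Consequently
\begin{equation}\label{eq:fibreproduct}
 Y(M)\cap\{z_q\neq0\}=Y(M_A)\times_{\C^*}Y(M_B),\qquad
 \Omega=\Omega_A\wedge(\Omega_B/dz_q),
\end{equation}
where both maps to $\C^*$ are $z_q$.

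\begin{theorem}[Cunningham--Edmonds~\cite{CE}; see
{\cite[Section 8.3]{Oxley}}]\label{thm:tree}
A connected matroid with at least three elements is, in a unique way, the
$2$-sum along the edges of a tree of matroids $M_\nu$ with the following
properties. Each $M_\nu$ has at least three elements and is a circuit, a
cocircuit or $3$-connected. No two circuits, and no two cocircuits, are
adjacent. Moreover, every $2$-separation is either the partition defined by a
tree edge, or there is a circuit or cocircuit node each of whose branches lies
within one side of the separation.
\end{theorem}

The ground set $E_\nu$ of $M_\nu$ consists of elements of $E$ and one virtual
element for each tree edge at $\nu$. Repeating the construction above realizes
each $M_\nu$ as a pair. We define $\kappa(M)$ by~\eqref{eq:kappa}, with
$|C|=|E_\nu|$.

For a circuit on $\{0,\ldots,n\}$ we can rescale the coordinates so that $L_+$
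and $L_-$ are given by $\sum a_i=0$ and $\sum b_i=0$. The cut is then the
hypersurface
\begin{equation}\label{eq:sunset}
 (a_1+\cdots+a_n)\Bigl(\frac{z_1}{a_1}+\cdots+\frac{z_n}{a_n}\Bigr)=z_0
\end{equation}
in $(\C^*)^n/\C^*$. Its components, for general $z$, are the sunset varieties.
Each has degree at most two in every variable of $(\PP^1)^{n-1}$. By
adjunction, the plurigenera of a resolution are at most $1$. They equal $1$
because $\omega$ is holomorphic.

\begin{lemma}\label{lem:nodes}
If $M_\nu$ is not a circuit, then $a_eb_{e'}\in\mathcal A$ for all
$e,e'\in E_\nu$. In particular $z_q\in\mathcal A$ for every tree edge $q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:numerators} it suffices to show that if $\lambda(S)=1$, then
$S$ or $E\setminus S$ spans $E_\nu$. If one side is a singleton, the other
spans everything. Otherwise we use Theorem~\ref{thm:tree}. The elements of $E$
on one side of a tree edge span $E_\nu$ for every node $\nu$ on that side,
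because each virtual element is spanned by both of its sides. This settles the
separations given by an edge or by a node other than $\nu$. If the separation
is given by $\nu$ itself, then $M_\nu$ is a cocircuit. It has rank one, so
both sides span $E_\nu$. The last assertion holds because no two circuits are
adjacent.
\end{proof}

\begin{theorem}[Kodaira dimension]\label{thm:kodaira}
For general $z$, every component $X$ of $\bar X_z$ has Kodaira dimension
$\kappa(M)$. The general fibre of its Iitaka fibration is birational to a
product of sunset varieties, one for each circuit node.
\end{theorem}
\begin{proof}
By~\eqref{eq:fibreproduct}, a dense open subset of $Y$ is the set of tuples in
$\prod_\nu Y(M_\nu)$ on which the two values of each $z_q$ agree. Let $\Phi$
be the rational map from $X$ to the product of the $Y(M_\nu)$ over the nodes
that are not circuits. A value of $\Phi$ determines every $z_q$. A general
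fibre of $\Phi$ is therefore birational to a union of components of the
product of the cuts of the circuit nodes. Each projection
$Y\dashrightarrow Y(M_\nu)$ is dominant, so each of these cuts is taken at
general masses. The components of the general fibre thus have Kodaira
dimension zero and dimension $\sum_C(|C|-3)$. The image of $\Phi$ has
dimension $\kappa(M)$.

The Kodaira dimension of a fibre space is at most that of the general fibre
plus the dimension of the base~\cite[Theorem 6.12]{Ueno}. Hence
$\kappa(X)\leq\kappa(M)$. On the other hand, the functions $a_eb_{e'}$ with
$e,e'\in E_\nu$ separate the points of $Y(M_\nu)$. By Lemma~\ref{lem:nodes}
they are ratios of holomorphic $d$-forms on $X$ when $M_\nu$ is not a circuit.
So $\Phi$ is given by a subsystem of $|K_X|$. It follows that
$\kappa(X)=\kappa(M)$, and that the Stein factorization of $\Phi$ is the
Iitaka fibration.
\end{proof}

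\section{Relations among periods}\label{sec:relations}

\subsection{Integration by parts}

\begin{lemma}\label{lem:ibp}
Let $v$ be the vector field on $Y$ defined by an endomorphism of $L_+$ or of
$L_-$, with trace $c$. Let $g$ be a regular function on $Y$ with $v(g)=0$.
Then, in $H^d(X_z)$,
\begin{equation}\label{eq:ibp}
 \sum_{e\in E}\nabla_e\bigl(v(z_e)g\omega\bigr)=cg\omega .
\end{equation}
\end{lemma}
\begin{proof}
Locally on $U$ choose lifts $v_e$ of the fields $\partial/\partial z_e$, and
write $v=\sum_ev(z_e)v_e+v'$ with $v'$ vertical. Cartan's formula for a form
of top degree gives
$cg\Omega=\mathcal L_v(g\Omega)
=\sum_e\mathcal L_{v_e}(v(z_e)g\Omega)+\mathcal L_{v'}(g\Omega)$.
Divide by $\bigwedge dz_e$. The operator $\mathcal L_{v_e}$ induces
$\nabla_e$, and the last term becomes exact on the fibres.
\end{proof}

For $x\in\C^E$ put $Q_x=\sum_ex_ea_eb_e$, and let $K_\pm(x)\subset L_\pm$ be
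the left and right kernels of this bilinear form. We regard a tensor
$f\in L_+\otimes L_-$ as a linear function on bilinear forms. Call $z\in\C^E$
\emph{critical} if $z_e=f(a_eb_e)$ for all $e$, for some $x\neq0$ and some
$f\in K_+(x)\otimes K_-(x)$. For $f$ of rank one these are the Landau
equations.

\begin{lemma}\label{lem:critical}
For any pair, the critical points lie in a proper subvariety of $\C^E$.
\end{lemma}
\begin{proof}
Partition $\C^E\setminus\{0\}$ into finitely many smooth locally closed cones
on which $Q_x$ has constant rank. If $\dot x$ is tangent to such a cone at
$x$, then differentiating the kernel equations shows that $Q_{\dot x}$
vanishes on $K_+(x)\times K_-(x)$. Thus $\sum z_e\dot x_e=f(Q_{\dot x})=0$, and
$(x,z)$ lies in the conormal bundle of the cone. That bundle has dimension $N$
and is stable under rescaling $x$ alone. Its image in the $z$-space has
dimension less than $N$.
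\end{proof}

\subsection{Separation of the masses}

\begin{proposition}\label{prop:separation}
Let $q$ be a tree edge with sides $A$ and $B$, and suppose that $M_A$ and
$M_B$ are sparse. Then the following holds for almost every value of
$z_A=(z_e)_{e\in A}$. For every $\sigma\in\C$, the form $\omega$ lies in the
local system generated by $(z_q-\sigma)\omega$ along the slice of $U$ on which
$z_A$ is fixed.
\end{proposition}
\begin{proof}
Let $\pr$ be the projection of $\HH$, restricted to the slice, onto the
orthogonal complement of that local system. Write $\pr\omega=\varphi\omega$ as
in Theorem~\ref{thm:irreducible}. We must show that $\varphi=0$.

\step{1. The function $\varphi$ depends on one side only.}
Let $Z\subset Y(M_A)$ be the locus where $z_A$ has the given value. Let $P$ be
the product of the two projective spaces of the pair $M_B$.
By~\eqref{eq:fibreproduct}, the part of $Y$ over the slice is birational to
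$Z\times P$. Here $z_e=z_q\hat z_e$ for $e\in B$, where $z_q$ is a function on
$Z$ and $\hat z_e=a_eb_e/(a_qb_q)$ is a function on $P$. The form
$\Omega_B/dz_q$ is $z_q^{\rk B-1}$ times the Lebesgue form of the chart
$a_q=b_q=1$ of $P$. So for a weight $\beta$ of $M_B$ with $\beta_q=\theta$,
\begin{equation}\label{eq:productmeasure}
 |\omega|^2\prod_{e\in B}|z_e|^{-2\beta_e}|dz_e|^2=\nn_\theta\times\mm_\beta,
 \qquad \nn_\theta=|z_q|^{2\theta-2}\,|\Omega_A/dz_A|^2 .
\end{equation}

Apply Lemma~\ref{lem:finite} and~\eqref{eq:fubini} to $M_A$, with a weight
whose $q$th coordinate is $1-\theta$. For almost every $z_A$, the measures
$\nn_{1/4}$ and $\nn_{3/4}$ are finite. Since $M_A$ is sparse, we may also
assume that $z_q$ is nonconstant on each component of $Z$. These conditions do
not involve $\sigma$.

As $\|\pr\omega\|\leq\|\omega\|$, the function $\varphi$ is square-integrable
for~\eqref{eq:productmeasure} when $\theta=1/4$ or $3/4$. For almost every
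point of $Z$ it therefore extends holomorphically to $P$ and is constant
there. So $\varphi$ is a function on $Z$, and it lies in
$L^2(\nn_{1/4})\cap L^2(\nn_{3/4})$.

\step{2. Orthogonality.}
At every point of the slice,
$\int_{X_z}(z_q-\sigma)\bar\varphi\,|\omega|^2=0$. Let $e\in B$, and let $\psi$
be a bounded continuous function on $\C^*$. Multiply by $\psi(z_e)$ and
integrate over the slice, using~\eqref{eq:productmeasure} with $\theta=1/4$:
\[
 \int_Z\int_P(z_q-\sigma)\,\bar\varphi\,\psi(z_q\hat z_e)\,
 d\mm_\beta\,d\nn_{1/4}=0 .
\]
The integral converges absolutely because $|z_q|\nn_{1/4}=\nn_{3/4}$.

By Lemma~\ref{lem:concentration} we can choose $e$, and a sequence of weights
$\beta$ with $\beta_q=1/4$, so that $\hat z_e$ tends in probability to a
constant $c\neq0$ for the normalized measures $\mm_\beta$. Dominated
convergence gives
\[
 \int_Z(z_q-\sigma)\,\bar\varphi\,\psi(cz_q)\,d\nn_{1/4}=0
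\]
for all $\psi$. Hence the image of the complex measure $\bar\varphi\,\nn_{1/4}$
under $z_q$ is concentrated at $\sigma$. It has no atoms, so it vanishes. In
particular $\int_Z\bar\varphi\,d\nn_{1/4}=0$. By~\eqref{eq:productmeasure},
the integral over the slice of $(\omega,\pr\omega)=\|\pr\omega\|^2$ against a
positive density is then zero. So $\pr\omega=0$.
\end{proof}

\section{The Calabi--Yau classification}\label{sec:classification}

\begin{definition}\label{def:CY}
The pair $M$ is of \emph{Calabi--Yau type} if, on some connected variety $U'$
\'etale over $U$, the pullback of $\VV$ has an irreducible constituent with
top Hodge number one.
\end{definition}

\begin{remark}\label{rem:periods}
This is condition (i) of Theorem~C. Suppose that a nonzero period of $\omega$
is a Calabi--Yau period for a variation on $U'$. The top Hodge line of that
variation lies in one irreducible summand $\WW$. The continuations of the
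period over $U'$ span a copy of $\WW^*$ inside $\VV^*$, so $\WW$ is a
constituent of $\VV$. The converse follows from the next lemma.
\end{remark}

\begin{lemma}\label{lem:blocks}
Suppose that $M$ is of Calabi--Yau type. On a connected Galois \'etale cover
of a dense open subset of $U$, there is an orthogonal decomposition
$\VV=\bigoplus_i\WW_i$ into irreducible subvariations with the following
properties.
\begin{enumerate}[label=(\alph*)]
\item Each $\WW_i^{d,0}$ is a line bundle, generated by the projection
$\omega_i$ of $\omega$.
\item For $J\subset E$, let $\rho(J)$ be the generic dimension of the span of
$\omega_i$ and its derivatives of all orders in the variables $z_e$, $e\in J$.
It is independent of $i$.
\item If $J$ contains a chain of $k$ saturated sets, then $\rho(J)\geq k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shrink $U'$ and pass to a Galois closure. The constituent of
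Definition~\ref{def:CY} splits into irreducible subvariations, one of which
contains its top Hodge line. By Theorem~\ref{thm:irreducible} and Clifford's
theorem, every constituent of $\VV$ is a translate of this one by a deck
transformation. So all $\WW_i$ have top Hodge number one. Each $\omega_i$ is
nonzero, since $\omega$ generates $\VV$. This gives (a), after removing the
zeros of the $\omega_i$. The number $\rho(J)$ depends only on the top Hodge
line of $\WW_i$, and deck transformations preserve the coordinate directions.
This gives (b).

For (c), take a general curve as in Lemma~\ref{lem:logs}. Along it only the
$z_e$ with $e\in J$ vary, and $\Nil^k\omega_i\neq0$ for some $i$. The span of
the derivatives of $\omega_i$ along the curve is stable under a power of the
monodromy. It therefore contains the independent vectors
$\omega_i,\Nil\omega_i,\ldots,\Nil^k\omega_i$.
\end{proof}

\begin{theorem}[Classification]\label{thm:main}
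The following are equivalent: \textup{(i)} $M$ is of Calabi--Yau type;
\textup{(ii)} $\kappa(M)=0$; \textup{(iii)} every component of the general
$X_z$ is birational to a product of sunset varieties.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:kodaira} shows that (ii) implies (iii). Under (iii), each
component of $\bar X_z$ has $h^{d,0}=1$. The components are separated on a
finite cover of $U$, and (i) follows.

We prove that (i) implies (ii) by induction on $N$. Suppose that $M$ is of
Calabi--Yau type and that $\kappa(M)>0$.

\step{1. The factors of proportionality.}
Fix $i$ in Lemma~\ref{lem:blocks}, and work in a small ball of the cover. For
$s\in\mathcal A$, the projection of $s\omega$ to $\WW_i$ equals $f(s)\omega_i$
for a holomorphic function $f(s)$ of $z$. This function is linear in $s$, and
$f(a_eb_e)=z_e$ for $e\in E$.

At a point $z$, let $\xi$ be a linear functional on the fibre of $\WW_i$ with
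$\xi(\omega_i)=0$, and put $x_e=\xi(\nabla_e\omega_i)$. Let $v$ be as in
Lemma~\ref{lem:ibp}, with all $v(z_e)$ in $\mathcal A$.
Project~\eqref{eq:ibp}, with $g=1$, to $\WW_i$ and apply $\xi$. This gives
\begin{equation}\label{eq:symbol}
 \sum_{e\in E}x_e\,f\bigl(v(z_e)\bigr)=0 .
\end{equation}
If $\rho(J)\geq2$, then at a general point we can choose $\xi$ so that
$x_e\neq0$ for some $e\in J$.

\step{2. A tree with one node.}
A circuit has $\kappa=0$ and a cocircuit is not sparse. So $M$ is
$3$-connected and $d\geq1$. A maximal set with $d(S)=0$ is saturated, so
$\rho(E)\geq2$ and we can take $x\neq0$. By Lemma~\ref{lem:nodes},
$\mathcal A$ contains all bilinear forms. Thus $f\in L_+\otimes L_-$.

Apply~\eqref{eq:symbol} to the endomorphism $a\mapsto\ell(a)u$, with
$u\in L_+$ and $\ell\in L_+^*$. We get $\sum_ex_eu_ef(\ell\,b_e)=0$ for all
$u$ and $\ell$. This says that $f\in L_+\otimes K_-(x)$. Symmetrically,
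$f\in K_+(x)\otimes L_-$. So a general $z$ is critical, contrary to
Lemma~\ref{lem:critical}.

\step{3. A tree edge with a side that is not sparse.}
Let $q$ be a tree edge with sides $A$ and $B$, and suppose that $M_A$ is not
sparse. The restriction $M'=M|A$ is sparse, so some $R\subset A$ spans $q$ and
has $d(R)=0$. A direct sum satisfies $d(R_1\sqcup R_2)=d(R_1)+d(R_2)+1$, so
$M|R$ is connected. A direct sum decomposition of $M'$ would therefore extend
to $M_A$, with $q$ on the side of $R$. Hence $M'$ is connected.

By Theorem~\ref{thm:bernstein}, $z_q$ is algebraic over $\C(z_A)$. It takes a
constant value $\sigma\neq0$ on each component $X'$ of the general
$X_{z_A}(M')$. By~\eqref{eq:fibreproduct}, the general $X_z$ is the disjoint
union of the products
\[
 X'\times X_{(z_B,\sigma)}(M_B),\qquad\text{with}\qquad
 \omega=\omega'\wedge\omega_B .
\]
It follows that $M_B$ is sparse. By Theorem~\ref{thm:kodaira},
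$\kappa(M)=\kappa(M')+\kappa(M_B)$. Both pairs have fewer elements than $M$.
We obtain a contradiction once we show that both are of Calabi--Yau type.

Enlarge the cover so that one family of components $X'$, with its function
$\sigma$, is defined on it. Along any smooth connected subvariety, $\omega_i$
lies in the one irreducible summand of $\WW_i$ that contains $\WW_i^{d,0}$. So
every constituent of the local system generated by $\omega=\sum\omega_i$ along
the subvariety has top Hodge number one. The same then holds for the local
system generated by the component $\omega'\wedge\omega_B$, which is a quotient
of it.

First take the subvariety on which $z_A$ is a general constant. Then
$X'$ and $\omega'$ are constant, and $(z_B,\sigma)$ runs through the general
masses of $M_B$ up to scale. So $M_B$ is of Calabi--Yau type. Next take the
subvariety $z_B=\sigma\zeta$, with $\zeta$ a general constant. Then the second
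factor is constant, and $\omega_B$ varies by a power of $\sigma$. So $M'$ is of
Calabi--Yau type.

\step{4. Reduction to a leaf.}
We may now assume that the tree has a leaf with ground set $A\cup q$, and that
$M_A$ and $M_B$ are sparse. By Lemma~\ref{lem:nodes}, the function
$f_q=f(a_qb_q)$ is defined. We claim:
\begin{equation}\label{eq:claim}
 \text{$f_q$ is neither a function of $z_A$ alone nor a function of $z_B$
 alone.}
\end{equation}
Suppose that it depends only on $z_A$. Fix a value of $z_A$ to which
Proposition~\ref{prop:separation} applies, and put $\sigma=f_q(z_A)$. Along
that slice, the projection to $\WW_i$ kills $(z_q-\sigma)\omega$ and all its
derivatives. By the proposition it kills $\omega$, which is false. The other
case is symmetric. In the remaining steps we contradict~\eqref{eq:claim}.

For nonempty $S\subset A$ and $S'\subset B$, formula~\eqref{eq:ranks} gives
\[
 d(S\cup S')=\begin{cases}
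 d(S)+d(S'\cup q)=d(S\cup q)+d(S'\cup q)+1&\text{if both span $q$},\\
 d(S)+d(S')+1&\text{otherwise}.\end{cases}
\]
Since $M_A$ and $M_B$ are sparse, it follows that
\begin{equation}\label{eq:mixed}
 d(S\cup S')\geq\max\{1,d(S)\},\qquad
 d(S\cup S')>d(S)\ \text{ if $S$ does not span $q$}.
\end{equation}
In particular, a maximal set with $d(S)=0$ that meets $A$ is contained in $A$.
It is saturated, so $\rho(A)\geq2$. We choose $x$ with $x_e\neq0$ for some
$e\in A$. The leaf $M_A$ is sparse, so it is $3$-connected or a circuit.

\step{5. A $3$-connected leaf.}
By Lemma~\ref{lem:nodes}, $f$ is defined on all bilinear forms of the pair
$M_A$. Choose linear coordinates on its two spaces with $a_q$ and $b_q$ last,
and let $\varepsilon$ be the last standard column vector. In these coordinates
write $\sum_{e\in A}x_ea_eb_e=a^{\mathsf T}Qb$, and let $F$ be the matrix
obtained by applying $f$ to the entries of $ba^{\mathsf T}$. Then
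$\varepsilon^{\mathsf T}F\varepsilon=f_q$.

A vector $u$ in the first space of $M_A$ with $u_q=0$ extends by zero to a
vector of $L_+$. Apply~\eqref{eq:symbol} to $a\mapsto\ell(a)u$ with
$\ell\in\spn_+(A)$. This gives $u^{\mathsf T}QF=0$. Together with the
symmetric statement, we obtain vectors $w,w'$ such that
\[
 QF=\varepsilon w^{\mathsf T},\qquad FQ=w'\varepsilon^{\mathsf T}.
\]
Hence $F\varepsilon\,w^{\mathsf T}=w'\,\varepsilon^{\mathsf T}F$.
By~\eqref{eq:claim}, $f_q\neq0$ at a general point. There $F\varepsilon$ and
$\varepsilon^{\mathsf T}F$ are nonzero. So
$w^{\mathsf T}=c\,\varepsilon^{\mathsf T}F$ and $w'=cF\varepsilon$ for one
scalar $c$, and
\[
 (Q-c\,\varepsilon\varepsilon^{\mathsf T})F=0=
 F(Q-c\,\varepsilon\varepsilon^{\mathsf T}).
\]
This says that $(z_A,f_q)$ is critical for $M_A$, with the nonzero vector
$((x_e)_{e\in A},-c)$. By Lemma~\ref{lem:critical}, $(z_A,f_q)$ satisfies a
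fixed nonzero polynomial equation. So $f_q$ depends only on $z_A$, contrary
to~\eqref{eq:claim}.

\step{6. A circuit leaf.}
Rescale the coordinates so that $a_q=\sum_{e\in A}a_e$ and
$b_q=\sum_{e\in A}b_e$. Let $1,2$ be distinct elements of $A$. The vector $u$
with $u_1=1$, $u_2=-1$ and all other entries zero lies in $L_+$ and in $L_-$.
Apply Lemma~\ref{lem:ibp} to $a\mapsto a_1u$ and to $b\mapsto b_2u$, with $g=1$
or $g=z_q$. This gives
\begin{equation}\label{eq:bubble}
 z_1\nabla_1(g\omega)=\nabla_2(a_1b_2g\omega),\qquad
 z_2\nabla_2(g\omega)=\nabla_1(a_1b_2g\omega).
\end{equation}
By symmetry the same identities hold with $a_2b_1$ in place of $a_1b_2$.

Suppose first that $|A|=2$. Then $a_1b_2+a_2b_1=z_q-z_1-z_2$. Add the two
versions of~\eqref{eq:bubble} for $g=1$, project to $\WW_i$ and apply $\xi$:
\[
 2z_1x_1=(f_q-z_1-z_2)x_2,\qquad 2z_2x_2=(f_q-z_1-z_2)x_1 .
\]
Since $(x_1,x_2)\neq0$, we get $(f_q-z_1-z_2)^2=4z_1z_2$. This
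contradicts~\eqref{eq:claim}.

Now suppose that $|A|\geq3$. A nonempty $S\subset A$ has $d(S)=|S|-1$, and it
spans $q$ only if $S=A$. By~\eqref{eq:mixed}, the sets $\{1\}$ and $\{1,2\}$
are saturated. Hence $\rho(\{1,2\})\geq3$.

By~\eqref{eq:bubble}, the operator
$\nabla_1z_1\nabla_1-\nabla_2z_2\nabla_2$ kills $\omega$ and $z_q\omega$. It
therefore kills $\omega_i$ and $f_q\omega_i$. Use the coordinates
$\sqrt{z_1}\pm\sqrt{z_2}$, with derivatives $\partial_\pm$ and $\nabla_\pm$,
and put $\chi=(z_1z_2)^{1/4}\omega_i$. Then $\chi$ and $f_q\chi$ are both
killed by
\[
 \nabla_+\nabla_-+\Lambda,\qquad
 \Lambda=\frac1{16}\Bigl(\frac1{z_1}-\frac1{z_2}\Bigr).
\]
Subtracting the two equations gives
\[
 (\partial_+f_q)\nabla_-\chi+(\partial_-f_q)\nabla_+\chi
 +(\partial_+\partial_-f_q)\chi=0 .
\]
Suppose $\partial_+f_q\neq0$. Then $\nabla_-\chi=c\nabla_+\chi+c'\chi$ for
meromorphic functions $c,c'$. So all derivatives of $\chi$ in $z_1,z_2$ are
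combinations of the $\nabla_+^k\chi$. As $\rho(\{1,2\})\geq3$, the sections
$\chi,\nabla_+\chi,\nabla_+^2\chi$ are generically independent. Applying
$\nabla_+$ yields
\[
 -\Lambda\chi=c\nabla_+^2\chi+(\partial_+c+c')\nabla_+\chi+(\partial_+c')\chi .
\]
Hence $c=0$, then $c'=0$, and then $\Lambda=0$, which is false. So
$\partial_+f_q=0$, and in the same way $\partial_-f_q=0$. The elements
$1,2\in A$ were arbitrary, so $f_q$ depends only on $z_B$. This
contradicts~\eqref{eq:claim} and completes the proof.
\end{proof}

\section{Specializations and consistency checks}\label{sec:examples}

\begin{corollary}[Momentum at every vertex]\label{cor:generic}
Let $G$ be $2$-connected, without self-loops, and with $|V|\geq3$. Suppose that
no nonempty proper subset of the momenta $p_v$, $v\in V$, has sum zero. Then
$M$ is connected. It is sparse if and only if $G$ has two edge-disjoint
spanning trees, and in that case
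\[
 \kappa(M)=|E_{G^\flat}|-2(|V|-1).
\]
So the cut is of Calabi--Yau type if and only if $G^\flat$ is an edge-disjoint
union of two spanning trees. It has Kodaira dimension $d$ if and only if
$G=G^\flat$.
\end{corollary}
\begin{proof}
The dual of $M$ is represented by the vectors $\partial e$, $e\in E_G$, and
$p$. Let $\rk^*$ be its rank function. Then
\[
 \rk S=|S|+\rk^*(E\setminus S)-(|V|-1).
\]
By hypothesis, a set of edges spans $p$ only if it connects all vertices.

Let $S\subset E_G$ be nonempty, and let $c$ be the number of components of
$G\setminus S$. We find $d(S\cup0)=|S|-2(c-1)$. Moreover $d(S)=|S|-1$ if $c=1$,
and $d(S)=d(S\cup0)+1$ if $c\geq2$. So $M$ is sparse exactly when
$|S|\geq2(c-1)$ for all $S$. By the theorem of Tutte and
Nash-Williams~\cite{Tutte,NW}, this is the condition for two edge-disjoint
spanning trees.

If $\lambda_G$ is the connectivity function of the graphic matroid of $G$,
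then
\[
 \lambda(S)=\min\{\lambda_G(S)+1,\ \rk^*S\}\geq1 .
\]
As $G$ is $2$-connected, $\lambda(S)=1$ only if $S=E_G$ or $S$ consists of
parallel edges. A class of $n\geq2$ parallel edges splits off as a circuit of
size $n+1$. What remains is the matroid of the underlying simple graph with
the same momenta, which is $3$-connected. Since $d=|E_G|-2(|V|-1)$,
formula~\eqref{eq:kappa} gives the stated value. Two edge-disjoint spanning
trees use at most two edges of any parallel class, so they can be taken in
$G^\flat$. Now apply Theorems~\ref{thm:kodaira} and~\ref{thm:main}.
\end{proof}

For example, the complete graph on $n\geq5$ vertices gives varieties of
general type of dimension $(n-1)(n-4)/2$. The following cases can be worked
out directly; they are not used in any proof. Write
$\Delta(s,z,z')=(s-z-z')^2-4zz'$. The cut of a double edge carrying squared
momentum $s$ consists of two points, with $\omega=\pm\Delta(s,z,z')^{-1/2}$.

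\step{Three-point triangles.}
Take a triangle with edge multiplicities $(n_1,n_2,n_3)$, not all equal to
one. Corollary~\ref{cor:generic} gives $\kappa=\sum_i\min(n_i,2)-4$.

For $(1,1,n)$ the two single edges leave two values of the loop momentum. The
cut is two copies of a sunset cut, as found in~\cite{DKNT}, and $\kappa=0$.

For $(1,2,2)$ the single edge gives a conic $(a,b)=(t,z/t)$. Then
$\omega=t\,dt/\sqrt{P_8(t)}$ with $P_8$ of degree eight. For general momenta
this is a form on a curve of genus three, in agreement with $\kappa=1$.

For $(2,2,2)$ we get $\omega=da\wedge db/\sqrt{\Delta_1\Delta_2\Delta_3}$. The
branch curve has bidegree $(6,6)$ on $\PP^1\times\PP^1$. Adjunction predicts
the holomorphic forms $\omega,a\omega,b\omega,ab\omega$ on the double cover.
These are exactly the forms of Lemma~\ref{lem:nodes}, and $\kappa=2$. By
Proposition~\ref{prop:physical}, this system occurs in every convergent
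four-dimensional scalar integral of the graph with positive integer propagator
powers.

\step{A three-loop two-point graph.}
For a two-point function, $L$ is, up to rescaling $k_0$, the cycle space of
the graph obtained by joining the two external legs. Let that graph be the
doubled triangle. The tree has a central cocircuit and three circuit leaves of
size three, so $\kappa=d=1$. Directly,
$\omega=ds/\sqrt{\Delta_1(s)\Delta_2(s)\Delta_3(s)}$ with six independent
branch points. This is a form on the general curve of genus two, whose
Jacobian has no elliptic factor, as Theorem~\ref{thm:main} requires.

\appendix

\section{A concentration lemma}\label{app:concentration}

\begin{lemma}\label{lem:concentration}
Let $M$ be a connected pair of rank $r\geq2$, and let $q\in E$. There are an
element $e\neq q$, a constant $c\neq0$, and weights $\alpha^\epsilon$ with
$\alpha_q^\epsilon=1/4$, with the following property. As $\epsilon\to0$, the
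function $a_eb_e/(a_qb_q)$ tends to $c$ in probability for the normalized
measures $\mm_{\alpha^\epsilon}$.
\end{lemma}
\begin{proof}
Choose a basis $J\sqcup\{q\}$. Since $M$ is connected, there is $e\neq q$ such
that $J\cup e$ is also a basis. Let $\alpha^0$ equal $1$ on $J$, $3/4$ at $e$,
$1/4$ at $q$ and $0$ elsewhere. It is a convex combination of the indicator
vectors of two bases, so $\alpha^0(S)\leq\rk S$. Call $S$ \emph{tight} if
equality holds. A tight set contains both or neither of $e$ and $q$. It is
therefore spanned by its intersection with $J\cup q$.

Choose a weight $\alpha^1$ with $\alpha_q^1=1/4$, and put
$\alpha^\epsilon=(1-\epsilon)\alpha^0+\epsilon\alpha^1$. Let $c_+\neq0$ be the
coefficient of $a_q$ in the expansion of $a_e$ in the basis $J\cup q$. It
suffices to show that $a_e/a_q\to c_+$ in probability for
$\mm^+_{\alpha^\epsilon}$, since the same argument applies to $b$.

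In the chart $a_q=1$, integration over $|a_j|\leq1$, $j\in J$, shows that the
total mass is at least a positive constant times $\epsilon^{-(r-1)}$.

Now sum~\eqref{eq:cell} over the nonempty cells with a given ordering. If
$S_j$ is not a flat, then $n_j$ is bounded, because some coordinate outside
$S_j$ is a linear combination of those in $S_j$. If $S_j$ is not tight, the
sum over $n_j$ is $O(1)$. In every case it is $O(1/\epsilon)$. At most $r-1$
of the $S_j$ are flats, since they have distinct ranks. Fix $K>0$. Outside a
set of mass $O_K(\epsilon^{-(r-2)})$, the chain $(S_j)$ therefore contains
tight flats $F_1\subset\cdots\subset F_{r-1}$ of ranks $1,\ldots,r-1$, each
with $n_j\geq K$.

Put $F_0=\varnothing$ and $F_r=E$, and let $F_k$ be the first of these flats
that contains $q$. It contains $e$, and it is spanned by $q$ and
$J\cap F_{k-1}$. So $a_e-c_+a_q$ is a combination of coordinates indexed by
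$F_{k-1}$. On the cell these are at most $\exp(-K)|a_q|$ in absolute value.
Hence $a_e/a_q=c_++O(\exp(-K))$ with probability $1-O_K(\epsilon)$.
\end{proof}

\end{document}
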